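\documentclass[12pt]{article}

\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Fbb}{\mathbb{F}}
\newcommand{\Ebb}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PSD}{{\rm PSD}}
\newcommand{\RLT}{{\rm RLT}}
\newcommand{\DNN}{{\rm DNN}}
\newcommand{\QPB}{{\rm QPB}}
\newcommand{\QP}{{\rm QP}}
\newcommand{\Hcal}{{\cal H}}
\newcommand{\Kcal}{{\cal K}}

\title{Quadratic Optimization with Switching Variables: \\
The Convex Hull for $n\ge 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Quadratic problems in continuous variables $x$ and switching variables $y$,
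linked by $0\le x\le y\in\{0,1\}^n$, can be convexified using the convex hull
of the points $(x,xx^T,yy^T)$. Anstreicher and Burer described this hull for
$n=2$ by linear and semidefinite constraints. We determine every case in which
a description of that kind exists, for all $n$ and all sparsity patterns. When
cross-terms are kept on the edges of a graph, the hull has a semidefinite
representation if and only if each component of the graph has at most three
vertices or is a star with three leaves. In those cases we give a
representation of linear size. In particular, the full hull is representable
exactly when $n\le3$. The same classification holds for quadratic programming
over the box.
\end{abstract}

\section{Introduction}

A binary variable $y_i$ is called a {\em switching\/} or {\em indicator\/}
variable for a continuous variable $x_i$ when the two are linked by
$0\le x_i\le y_i$. Quadratic models with such variables arise in unit
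commitment and portfolio selection, among other areas \cite{FG,GL}. An objective
$c^Tx+x^TQx+y^TDy$, convex or not, becomes linear on the set
\[
\Hcal:=\conv\{(x,xx^T,yy^T): 0\le x\le y\in\{0,1\}^n\}.
\]
It is therefore useful to know whether $\Hcal$ is {\em representable}, by which
we mean that it is a projection of the solution set of finitely many linear
matrix inequalities. Any finite number of auxiliary variables is allowed.

Often only some cross-terms occur in a model. Let $G=(V,E)$ be a graph on
$V=\{1,\ldots,n\}$. For a symmetric matrix $X$, let $X_G$ list the diagonal
entries of $X$ and the entries $X_{ij}$ with $ij\in E$. We study the three sets
\begin{align*}
\Hcal(G)&:=\conv\{(x,(xx^T)_G,(yy^T)_G): 0\le x\le y\in\{0,1\}^n\},\\
\Hcal'(G)&:=\conv\{(x,(xx^T)_G,y): 0\le x\le y\in\{0,1\}^n\},\\
\QPB(G)&:=\conv\{(x,(xx^T)_G): x\in[0,1]^n\},
\end{align*}
and omit $G$ when it is the complete graph.

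For $n=1$ the set $\Hcal$ is given by the perspective formulation \cite{FG,GL}.
For $n=2$, Anstreicher and Burer \cite{AB21} represented $\Hcal$ using one
$5\times5$ positive semidefinite (PSD) condition. They also conjectured a
simpler representation of $\Hcal'$, which was recently proved by Zhang, Ouyang
and Yang \cite{ZOY}. De Rosa and Khajavirad \cite{DRK} treated $n=2$ without
upper bounds on $x$. For general $n$, valid inequalities for $\Hcal'$ and $\QPB$
are studied in \cite{DL} and \cite{BL}. The set $\QPB$ is representable for
$n\le3$ \cite{AB10}. Extending work with Dey \cite{DK}, Khajavirad \cite{Kh}
showed that a sparse version of $\QPB$ is representable when the variables
whose squares have positive coefficients form components of size at most three.
In the other direction, Bodirsky, Kummer and Thom \cite{BKT}, building on
Scheiderer \cite{Sch}, proved that the copositive cone of order $n\ge5$ is not
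representable. Its dual cone is generated by the matrices $xx^T$ with
$x\in[0,1]^n$, so their theorem excludes complete graphs with $n\ge5$. To our
knowledge the case $n=4$ has remained open, as has the case of trees.

The main result of this paper, Theorem \ref{thm:main}, decides the question for
every graph. A {\em claw\/} is a star with three leaves, and we call $G$
{\em admissible\/} if each of its components has at most three vertices or is a
claw. We prove that
\begin{center}
\em each of $\Hcal(G)$, $\Hcal'(G)$ and $\QPB(G)$ is representable\\
if and only if $G$ is admissible.
\end{center}
Thus the representability of $\Hcal$ proved in \cite{AB21} extends to $n=3$ and
to no larger $n$. For $n=4$ it fails even if only tridiagonal terms are kept.

Section \ref{sec:disj} gives a disjunctive representation for $n=3$. This step
is a direct combination of \cite{AB10} and \cite{AB21}. In Section
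\ref{sec:claw} we prove that the PSD condition and the
Reformulation--Linearization Technique (RLT) inequalities describe $\QPB(G)$
for a claw, and we deduce a representation of $\Hcal(G)$. Unlike \cite{AB21},
we do not try to minimize the number of auxiliary variables. In Section
\ref{sec:sos} we show that any representation of $\QPB(G)$ forces certain
polynomials to be sums of squares. Section \ref{sec:main} shows that this fails
for a path with four vertices and for a star with four leaves, which completes
the classification. Section \ref{sec:related} applies the results to
constraints on $y$, to the sets of \cite{DK,Kh}, and to submodular objectives.

\medskip

\noindent{\bf Notation.} We write $e$ for the all-ones vector, $e_i$ for the
$i$th unit vector and $e_S$ for the incidence vector of a set $S$. The relation
$X\succeq Y$ means that $X-Y$ lies in the cone $\PSD$, and $X\bullet Y=\tr(XY)$.
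The cone of PSD matrices with nonnegative entries is $\DNN$. The subgraph of $G$
induced by $S$ is $G[S]$. A quadratic function is {\em supported on\/} $G$ if
each of its cross-terms $x_ix_j$ has $ij\in E$. Its {\em linearization\/} is the
affine function of $(x,X)$ obtained by writing $X_{ij}$ for $x_ix_j$ for all
$i,j$. Affine images, intersections and Cartesian products of representable
sets are representable.

\section{\boldmath The disjunctive convex hull for $n=3$}\label{sec:disj}

Let $\Kcal_m$ be the convex cone generated by the matrices
$\binom1x\binom1x^T$ with $x\in[0,1]^m$. For matrices of any order, define
\[
\RLT:=\left\{\begin{pmatrix}\lambda&x^T\\x&X\end{pmatrix}:
\max\{0,x_i+x_j-\lambda\}\le X_{ij}\le\min\{x_i,x_j\}\ \ \forall\ i\le j\right\}.
\]
It is proved in \cite{AB10} that $\Kcal_m=\PSD\cap\RLT$ for $m\le2$, and that
\begin{equation}\label{eq:K3}
\Kcal_3=\Big\{\sum_k T_kU_kT_k^T: U_k\in\DNN\ \ \forall\ k\Big\}
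\end{equation}
for any triangulation of $[0,1]^3$. Here the columns of the $4\times4$ matrix
$T_k$ are the vectors $\binom1v$ for the vertices $v$ of the $k$th tetrahedron.
Five tetrahedra suffice: one spanned by the vertices of the cube with an even
number of ones, and one spanned by each remaining vertex and its three
neighbors.

Following \cite[Section 3]{AB21}, we use one matrix for each value of $y$. For
$S\subseteq V$ let $W^S$ be a symmetric matrix indexed by $\{0\}\cup S$, and let
$\widehat W^S$ be its extension by zeros to $\{0\}\cup V$. Consider the
equations
\begin{equation}\label{eq:disj}
\begin{pmatrix}1&x^T\\x&X\end{pmatrix}=\sum_{S\subseteq V}\widehat W^S,
\qquad Y=\sum_{S\subseteq V}W^S_{00}\,e_Se_S^T.
\end{equation}

\begin{theorem}\label{thm:n=3}
For $n\le3$, a point $(x,X,Y)$ lies in $\Hcal$ if and only if \eqref{eq:disj}
has a solution with $W^S\in\PSD\cap\RLT$ for $|S|\le2$ and with $W^S$ in the
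cone \eqref{eq:K3} for $|S|=3$.
\end{theorem}

\begin{proof}
The conditions say that $W^S\in\Kcal_{|S|}$ for all $S$, and they define a
convex set. A point $(x,xx^T,yy^T)$ with $0\le x\le y=e_S$ satisfies them with
$\widehat W^S=\binom1x\binom1x^T$ and all other matrices zero. Conversely, given
a solution, write each $\widehat W^S$ as a nonnegative combination of matrices
$\binom1\xi\binom1\xi^T$ with $0\le\xi\le e_S$. The weights for $S$ add up to
$W^S_{00}$, and $\sum_SW^S_{00}=1$. So \eqref{eq:disj} expresses $(x,X,Y)$ as a
convex combination of the points $(\xi,\xi\xi^T,e_Se_S^T)$.
\end{proof}

\section{The convex hull for a claw}\label{sec:claw}

The formula \eqref{eq:K3} does not extend to four variables, so the claw needs a
different argument. Let $q(\xi)=\xi^TQ\xi+c^T\xi$ be {\em submodular}, that is,
$Q_{ij}\le0$ for $i\ne j$. Let $q^*$ be the minimum of $q$ on $[0,1]^n$, and let
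\begin{equation}\label{eq:sdp}
\gamma:=\min\{Q\bullet X+c^Tx: X\succeq xx^T,\ X_{ij}\le x_i\ \ \forall\ i,j\}.
\end{equation}
Clearly $\gamma\le q^*$. Burer, Natarajan and Willemsen \cite{BNW} proved that
$\gamma=q^*$ for $n\le3$, and gave an example with $\gamma<q^*$ that is
supported on a path with four vertices. We will show that equality holds on a
claw.

\subsection{Optimality conditions}

The feasible set of \eqref{eq:sdp} is compact, because $x_i^2\le X_{ii}\le x_i$.
Fix an optimal solution $(x,X)$ and put $C:=X-xx^T\succeq0$. Then
$0\le x\le e$, and the linear constraints read
\begin{equation}\label{eq:C}
C_{ij}\le x_i(1-x_j)\quad\forall\ i,j.
\end{equation}
Call the ordered pair $(i,j)$ {\em tight\/} if equality holds; we allow $i=j$. A
tight pair satisfies $x_i=X_{ij}\le x_j$.

The point $(\frac12e,\frac14ee^T+\frac18I)$ is strictly feasible. By duality
there are multipliers $z_{ij}\ge0$ and a quadratic $\sigma$, nonnegative on
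$\Rbb^n$, such that
\begin{equation}\label{eq:dual}
q(\xi)-\gamma=\sigma(\xi)+\sum_{i,j}z_{ij}\,\xi_i(1-\xi_j)\quad\forall\ \xi\in\Rbb^n.
\end{equation}
Let $P\succeq0$ be the matrix of the quadratic part of $\sigma$. Evaluating the
linearization of \eqref{eq:dual} at $(x,X)$ gives
$0=\sigma(x)+P\bullet C+\sum z_{ij}(x_i-X_{ij})$, and every term on the right is
nonnegative. Hence $\sigma(\xi)=(\xi-x)^TP(\xi-x)$, $PC=0$, and $z_{ij}=0$
unless $(i,j)$ is tight. Comparing coefficients in \eqref{eq:dual} gives
\begin{equation}\label{eq:P}
P_{ij}=Q_{ij}+\tfrac12(z_{ij}+z_{ji}),
\end{equation}
so by submodularity
\begin{equation}\label{eq:sign}
i\ne j\ \mbox{ and }\ P_{ij}>0\quad\Longrightarrow\quad
(i,j)\mbox{ or }(j,i)\mbox{ is tight}.
\end{equation}
We call $\xi\in[0,1]^n$ {\em complementary\/} if $P(\xi-x)=0$ and
$\xi_i(1-\xi_j)=0$ for every tight pair $(i,j)$. Such a point has
$q(\xi)=\gamma$ by \eqref{eq:dual}, so its existence proves $\gamma=q^*$.

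\subsection{\boldmath The cases where $C$ or $P$ has rank at most one}

The two lemmas in this subsection hold for all $n$.

\begin{lemma}\label{lem:C}
If $\rank C\le1$, then $\gamma=q^*$.
\end{lemma}

\begin{proof}
Write $C=(u-v)(u-v)^T$, where $u,v\ge0$ have disjoint supports. If $u\ne0$, let
$a:=\min x_i/u_i$ and $b:=\min(1-x_i)/u_i$, both over the support of $u$. Then
$ab\ge1$ by \eqref{eq:C}. The random variable $\eta$ with mean zero and values
$-1/b$ and $b$ has variance one, and $x+\eta u\in[0,1]^n$. If $u=0$, take
$\eta=0$. Define $\eta'$ from $v$ in the same way, independently of $\eta$.

The random vector $\xi:=x+\eta u+\eta'v$ lies in $[0,1]^n$ and has mean $x$ and
covariance $uu^T+vv^T$. This matrix has the same diagonal as $C$, and its other
entries are no smaller. Submodularity gives $q^*\le\Ebb\,q(\xi)\le\gamma$.
\end{proof}

\begin{lemma}\label{lem:P}
If $\rank P\le1$, then $\gamma=q^*$.
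\end{lemma}

\begin{proof}
Write $P=ww^T$, so that $Cw=0$. The piecewise linear function
\[
\phi(s):=\sum_jw_j\big(\min\{s,x_j\}-sx_j\big),\qquad 0\le s\le1,
\]
vanishes at $0$ and $1$. Since $Cw=0$, we have
$\phi(x_i)=\sum_jw_j(\min\{x_i,x_j\}-X_{ij})$. Each difference in this sum is
nonnegative, and by \eqref{eq:sign} it is zero when $j\ne i$ and $w_iw_j>0$.
Therefore
\begin{equation}\label{eq:phi}
w_i\,\phi(x_i)\le w_i^2(x_i-X_{ii})\quad\forall\ i.
\end{equation}

Suppose that $\phi$ is identically zero. Choose $s\in(0,1)$ different from every
$x_j$, and let $\xi$ be the incidence vector of $\{j:x_j>s\}$. Then
$w^T(\xi-x)=\phi'(s)=0$, and $\xi_i\le\xi_j$ for each tight pair $(i,j)$. So
$\xi$ is complementary.

Otherwise, after replacing $w$ by $-w$ if necessary, $\phi$ has a positive
maximum at some $s\in(0,1)$. Let $J:=\{j:x_j=s,\ w_j>0\}$. By \eqref{eq:phi},
$X_{jj}<s$ for $j\in J$. For $0\le\theta\le1$ define
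\[
\xi_j(\theta):=\begin{cases}
\theta&\mbox{if }j\in J,\\
1&\mbox{if }x_j\ge s\mbox{ and }j\notin J,\\
0&\mbox{if }x_j<s.\end{cases}
\]
The left and right derivatives of $\phi$ at $s$ give
\[
w^T(\xi(1)-x)=\phi'_-(s)\ge0,\qquad
w^T(\xi(0)-x)=\phi'_+(s)+\sum_{j\notin J,\ x_j=s}w_j\le0.
\]
Hence $w^T(\xi-x)=0$ for some $\xi=\xi(\theta)$. Suppose that a tight pair
$(i,j)$ had $\xi_i>0$ and $\xi_j<1$. Then $s\le x_i\le x_j$, which forces
$j\in J$ and $X_{ij}=x_i=s$. But $X\succeq0$ then gives
$s^2\le X_{ii}X_{jj}<s^2$. So $\xi$ is complementary.
\end{proof}

Since $PC=0$, we have $\rank P+\rank C\le n$. Lemmas \ref{lem:C} and \ref{lem:P}
thus give a short proof of the theorem of \cite{BNW} that $\gamma=q^*$ for
$n\le3$. For $n=4$ they leave only the case $\rank P=\rank C=2$.

\subsection{The remaining case}

\begin{lemma}\label{lem:claw}
If $q$ is submodular and supported on a claw, then $\gamma=q^*$.
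\end{lemma}

\begin{proof}
Let the leaves be $1,2,3$ and the center be $4$. Suppose first that
$C_{i4}\le0$ for some leaf $i$. Since $x_i^2\le X_{ii}\le x_i$, there is a
random variable in $[0,1]$ with mean $x_i$ and second moment $X_{ii}$.
Substitute it for $\xi_i$ in $q$ and take the expectation. The result is a
submodular quadratic in the other three variables, plus a constant, and it is at
least $q^*$ on $[0,1]^3$. Its linearization at the corresponding part of $(x,X)$
equals $\gamma-2Q_{i4}C_{i4}\le\gamma$. The case $n=3$ now gives
$q^*\le\gamma$.

We may therefore assume that $C_{i4}>0$ for every leaf, and that
$\rank P=\rank C=2$. Put $u:=Ce_4/\sqrt{C_{44}}$. Then
\[
C=uu^T+rr^T,\qquad u>0,\quad r\ne0,\quad r_4=0,
\]
and the null space of $P$ is spanned by $u$ and $r$. Since $C_{ii}>0$,
\eqref{eq:C} gives $0<x_i<1$ for all $i$. We construct a complementary point in
each of two cases.

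{\em Case 1: $P_{kk}=0$ for some leaf $k$.} Then $Pe_k=0$, so $r$ is a multiple
of $e_k$. Thus $C\ge uu^T$ entrywise, with equality outside position $(k,k)$.
Let $b:=\min_j(1-x_j)/u_j$, and let $\xi$ be $x+bu$ with its $k$th component
reset to one. Then $\xi\in[0,1]^4$ and $P(\xi-x)=0$. By \eqref{eq:C},
$u_i/x_i\le b$ for all $i$. If $(i,j)$ is tight and $j\ne k$, then
$(1-x_j)/u_j=u_i/x_i\le b$, and so $\xi_j=1$. Since also $\xi_k=1$, the point
$\xi$ is complementary.

{\em Case 2: $P_{ii}>0$ for every leaf $i$.} Put $\rho_i:=r_i/u_i$, so that
$C_{ij}=u_iu_j(1+\rho_i\rho_j)$. For distinct leaves we have $Q_{ij}=0$, and
hence $P_{ij}\ge0$ by \eqref{eq:P}. The equations $Pr=0$ and $r_4=0$ then show
that for each leaf $i$ with $\rho_i\ne0$ there is a leaf $j$ with $P_{ij}>0$ and
$\rho_i\rho_j<0$. In particular both signs occur among the $\rho_i$. There are
only three leaves, so one sign occurs at a single leaf $k$. Among the leaves of
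the other sign, choose $l$ with $|\rho_l|$ largest. Then $P_{kl}>0$,
$\rho_k\rho_l<0$, and every $\rho_i$ lies between $\rho_k$ and $\rho_l$. These
three properties are symmetric in $k$ and $l$, so by \eqref{eq:sign} we may
assume that $(k,l)$ is tight.

Now $C_{kl}=x_k(1-x_l)>0$, and $\rho_i\rho_j\ge\rho_k\rho_l$ for all $i,j$.
Hence every entry of $C$ is positive. Moreover
\[
C_{kj}C_{il}-C_{kl}C_{ij}=u_iu_ju_ku_l\,(\rho_i-\rho_k)(\rho_l-\rho_j)\ge0.
\]
If $(i,j)$ is tight, this gives $C_{kj}C_{il}\ge x_k(1-x_j)\,x_i(1-x_l)$, and
then \eqref{eq:C} forces $(k,j)$ to be tight. Let
$\xi:=Xe_k/x_k=x+Ce_k/x_k$. Then $0\le\xi\le e$, $P(\xi-x)=0$, and $\xi_j=1$ for
every tight pair $(i,j)$. So $\xi$ is complementary.
\end{proof}

\subsection{The PSD and RLT conditions suffice}

\begin{theorem}\label{thm:clawbox}
If $G$ is a claw, then
\[
\QPB(G)=\left\{(x,X_G):\begin{pmatrix}1&x^T\\x&X\end{pmatrix}\in\PSD\cap\RLT\right\}.
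\]
\end{theorem}

\begin{proof}
Both sets are compact and convex, and the left is contained in the right. It is
enough to show that, for each quadratic $q$ supported on $G$, the linearization
of $q$ is at least $\min_{[0,1]^4}q$ on the right-hand set. For a leaf $i$, the
substitution $\xi_i\mapsto1-\xi_i$ preserves the box. The induced map on
matrices is a congruence that permutes the RLT inequalities. The substitution
keeps $q$ supported on $G$, reverses the sign of $Q_{i4}$, and leaves the other
cross-terms unchanged. So we may assume that $q$ is submodular. Lemma
\ref{lem:claw} then applies, because the PSD and RLT conditions imply the
constraints of \eqref{eq:sdp}.
\end{proof}

\begin{theorem}\label{thm:claw}
If $G$ is a claw, then $\Hcal(G)$ consists of the points $(x,X_G,Y_G)$ obtained
from solutions of \eqref{eq:disj} with $W^S\in\PSD\cap\RLT$ for all
$S\subseteq V$.
\end{theorem}

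\begin{proof}
Every point of $\Hcal(G)$ arises in this way, as in Theorem \ref{thm:n=3}.
Conversely, take a solution. The RLT inequalities imply $0\le x_i\le\lambda$, so
they are preserved under extension by zeros, and
$\widehat W^S\in\PSD\cap\RLT$. If $W^S_{00}=0$, these conditions force $W^S=0$.
Otherwise, by Theorem \ref{thm:clawbox}, the entries $(x,X_G)$ of
$\widehat W^S/W^S_{00}$ form a convex combination of points
$(\xi,(\xi\xi^T)_G)$ with $\xi\in[0,1]^4$. For $i\notin S$ the mean of $\xi_i$
is zero, so each $\xi$ with positive weight satisfies $\xi\le e_S$. Summing over
$S$ with weights $W^S_{00}$ shows that $(x,X_G,Y_G)\in\Hcal(G)$.
\end{proof}

\section{Reducing to a sum of squares}\label{sec:sos}

We now derive a necessary condition for representability. Throughout this
section $G$ is any graph and $K$ is a representable set, in the variables
$(x,X_G)$, that contains $\QPB(G)$. A quadratic supported on $G$ is {\em valid
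for\/} $K$ if its linearization is nonnegative on $K$. The first lemma is a
known consequence of duality \cite{GPT,Sch,Faw}, and we include the proof for
completeness.

\begin{lemma}\label{lem:factor}
There is a semialgebraic map $h:[0,1]^n\to\Rbb^m$ such that every quadratic $p$
valid for $K$ satisfies $p(x)=h(x)^T\Gamma h(x)$ on $[0,1]^n$ for some
$\Gamma\succeq0$.
\end{lemma}

\begin{proof}
Let $K$ be the projection of $\Sigma=\{w:M(w)\succeq0\}$, where $M$ is affine.
Let $L$ be the affine hull of $\Sigma$ and let $w^0$ be a relative interior
point. If $M(w^0)v=0$, then the affine function $v^TM(w)v$ is nonnegative on
$\Sigma$ and zero at $w^0$, so it is zero on $\Sigma$. Hence $M(w)v=0$ on
$\Sigma$, and therefore on $L$. Restrict $M$ to the orthogonal complement of the
null space of $M(w^0)$, and append a diagonal entry equal to one. We then have
$\Sigma=\{w\in L:M(w)\succeq0\}$ with $M(w^0)$ positive definite. By duality,
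every affine function that is nonnegative on $\Sigma$ agrees on $L$ with
$B\bullet M(w)$ for some $B\succeq0$. (The appended entry absorbs the
nonnegative constant.)

For $x\in[0,1]^n$, let $w(x)$ be the point of least norm in $\Sigma$ that
projects to $(x,(xx^T)_G)$, and let $R(x):=M(w(x))^{1/2}$. The map $R$ is
semialgebraic. If $p$ is valid for $K$, then $p(x)=B\bullet R(x)^2$ for some
$B\succeq0$, and this is the sum of the squared entries of $B^{1/2}R(x)$. So we
can take $h(x)$ to be the list of entries of $R(x)$.
\end{proof}

Bodirsky, Kummer and Thom \cite{BKT} showed that, for cones of polynomials with
prescribed monomials that are nonnegative on the orthant, representability
forces a sum of squares after the substitution $x_i=t_i^d$. Those cones are
invariant under scaling of the variables, while the box is not. The next lemma
obtains the same conclusion for the box by working infinitesimally close to a
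vertex. For a quadratic $f$ and $\tau\in(0,1]^n$, put
$f_\tau(x):=f(x_1/\tau_1,\ldots,x_n/\tau_n)$.

We use some standard real algebra \cite[Chapter 2]{BPR}. Let $\Fbb_0:=\Rbb$, let
$\Fbb_i$ be the field of Puiseux series over $\Fbb_{i-1}$ in a positive
infinitesimal $\eps_i$, and let $\Fbb:=\Fbb_n$. This field is real closed. By
the Tarski--Seidenberg principle, semialgebraic maps over $\Rbb$ extend to
$\Fbb$, and first-order statements about them remain true. An element of $\Fbb$
that is bounded in absolute value by a real number differs by an infinitesimal
(possibly zero) from a unique real number, its {\em standard part}. Taking
standard parts preserves sums, products and weak inequalities. Each nonzero
element of $\Fbb$ has the form $\eps^\alpha(c+\delta)$, where
$\eps^\alpha=\prod_i\eps_i^{\alpha_i}$ with $\alpha\in\mathbb{Q}^n$ is its
{\em leading monomial}, $c$ is a nonzero real, and $\delta$ is infinitesimal.

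\begin{lemma}\label{lem:sos}
Let $f(x)=\binom1x^TA\binom1x$ be supported on $G$, where $A$ is symmetric and
indexed by $0,\ldots,n$. Suppose that $f_\tau$ is valid for $K$ for every
$\tau\in(0,1]^n$. Then there are an integer $d\ge1$ and a vector $g$ of real
forms of degree $d$ such that
\begin{equation}\label{eq:sos}
\sum_{i,j=0}^nA_{ij}\,t_i^dt_j^d=\|g(t_0,\ldots,t_n)\|^2.
\end{equation}
\end{lemma}

\begin{proof}
Take $h$ from Lemma \ref{lem:factor} and evaluate it at
$\eps=(\eps_1,\ldots,\eps_n)$. We may apply any invertible real linear map to
$h$. Choose a component of $h(\eps)$ with the largest leading monomial, subtract
real multiples of it to cancel that monomial in the other components, and repeat
with the remaining components. After scaling and reordering, we obtain
\[
h_j(\eps)=\eps^{\alpha^j}(1+\delta_j)\quad(j\le k),\qquad h_j(\eps)=0\quad(j>k),
\]
with distinct $\alpha^1,\ldots,\alpha^k\in\mathbb{Q}^n$ and infinitesimal
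$\delta_j$.

For real $x>0$ write $x\eps:=(x_1\eps_1,\ldots,x_n\eps_n)$. The substitution
$\eps\mapsto x\eps$ defines an automorphism of $\Fbb$ that fixes $\Rbb$. It
preserves the order, because the nonnegative elements of $\Fbb$ are the squares.
It therefore preserves infinitesimals, and it commutes with $h$, whose graph is
defined by polynomial inequalities with real coefficients. Hence
\[
h_j(x\eps)=\eps^{\alpha^j}\mu_j(x)\quad(j\le k),\qquad h_j(x\eps)=0\quad(j>k),
\]
where $\mu_j(x)\in\Fbb$ has standard part $x^{\alpha^j}$.

By Lemma \ref{lem:factor}, for every $\tau\in(0,1]^n$ there is
$\Gamma\succeq0$ such that $f_\tau(z)=h(z)^T\Gamma h(z)$ for all $z\in[0,1]^n$.
This is a first-order statement, so it holds over $\Fbb$. Taking $\tau=\eps$ and
$z=x\eps$ gives
\[
f(x)=\mu(x)^T\Gamma'\mu(x)\quad\mbox{for all real }x>0,
\]
where $\Gamma':=(\eps^{\alpha^i+\alpha^j}\Gamma_{ij})_{i,j\le k}$ is PSD over
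$\Fbb$ and does not depend on $x$. Let $N:=1+\tr\Gamma'$. The number $1/N$ and
the entries of $\Gamma'/N$ lie in $[-1,1]$. Their standard parts $\theta\ge0$
and $\Gamma^0\succeq0$ satisfy $\theta+\tr\Gamma^0=1$ and
\[
\theta f(x)=\sum_{i,j\le k}\Gamma^0_{ij}\,x^{\alpha^i}x^{\alpha^j}
\quad\mbox{for all real }x>0.
\]
If $\theta=0$, then $\Gamma^0$ annihilates every vector
$(x^{\alpha^1},\ldots,x^{\alpha^k})^T$. Distinct monomials are linearly
independent, so $\Gamma^0=0$, which contradicts $\tr\Gamma^0=1$. Thus
$\theta>0$.

Let $d$ be a common denominator of the entries of the $\alpha^j$. Then
$f(t_1^d,\ldots,t_n^d)$ is a sum of squares of real Laurent polynomials. In such
a sum the terms of lowest degree in any one variable cannot cancel, and neither
can the terms of highest total degree. So these Laurent polynomials are
polynomials of degree at most $d$. Homogenizing with $t_0$ gives
\eqref{eq:sos}.
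\end{proof}

\section{Characterizing the representable graphs}\label{sec:main}

If $f$ is supported on $G$ and nonnegative on $\Rbb^n_+$, then every $f_\tau$ is
valid for $\QPB(G)$. To prove that $\QPB(G)$ is not representable, it therefore
suffices to find such an $f$ for which \eqref{eq:sos} fails for every $d$.

\subsection{Consequences of a line of zeros}

Call $I\subseteq\{0,\ldots,n\}$ {\em rigid\/} for $A$ if the principal submatrix
$A_I$ has null vectors $a$ and $b$ such that $a>0$ and the ratios $b_i/a_i$,
$i\in I$, are distinct. The use of zeros in the next lemma is modeled on the
treatment of the Horn matrix in \cite{BKT}.

\begin{lemma}\label{lem:rigid}
Suppose that \eqref{eq:sos} holds, and let $v_i$ be the vector of coefficients
of $t_i^d$ in $g$. If $I$ is rigid and $i\in I$, then
\[
v_i^Tv_j=A_{ij}\quad\forall\ j\in I,\qquad v_i^Tv_j\le A_{ij}\quad\forall\ j\notin I.
\]
\end{lemma}

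\begin{proof}
For large real $s$ define the curve $t_i(s):=(sa_i+b_i)^{1/d}$, $i\in I$. We
first claim that the functions $t(s)^\kappa=\prod_{i\in I}t_i(s)^{\kappa_i}$,
for $\kappa\in\{0,\ldots,d-1\}^I$, are linearly independent over $\Rbb[s]$.
Suppose that $\sum_\kappa p_\kappa(s)t(s)^\kappa=0$. The branch points
$-b_i/a_i$ are distinct. Analytic continuation around the $i$th one multiplies
$t_i(s)$ by $\omega:=\exp(2\pi\sqrt{-1}/d)$ and leaves the other coordinates
unchanged. Hence $\sum_\kappa\omega^{\nu^T\kappa}p_\kappa(s)t(s)^\kappa=0$ for
all $\nu\in\{0,\ldots,d-1\}^I$. Inverting this discrete Fourier transform gives
$p_\kappa=0$ for every $\kappa$, as claimed.

Now consider a form in the variables $t_I=(t_i)_{i\in I}$ that vanishes on the
curve. By the claim, it is zero if its degree is less than $d$, and it is a
linear combination of the powers $t_i^d$ if its degree is $d$.

Let $g_0$ be obtained from $g$ by setting the variables outside $I$ to zero.
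Since $A_I(sa+b)=0$, \eqref{eq:sos} shows that $g_0$ vanishes on the curve.
Therefore $g_0=\sum_{i\in I}v_it_i^d$, and comparing coefficients in
\eqref{eq:sos} proves the equations in the lemma.

Next fix $j\notin I$ and set the variables outside $I\cup\{j\}$ to zero. Then
$g=\sum_{k=0}^dg_k(t_I)\,t_j^k$, where $g_k$ is a vector of forms of degree
$d-k$ and $g_d=v_j$. For $t_I=t(s)$ the left side of \eqref{eq:sos} is a
polynomial in $t_j$ that is divisible by $t_j^d$. So $g_k$ vanishes on the curve
when $2k<d$, and hence $g_k=0$ for $0<2k<d$. The coefficient of $t_j^d$ in
\eqref{eq:sos} now gives the polynomial identity
\[
2\sum_{i\in I}A_{ij}t_i^d=2g_0(t_I)^Tv_j+\|g_{d/2}(t_I)\|^2,
\]
where the last term is absent if $d$ is odd. Setting $t_I=e_i$ gives
$A_{ij}\ge v_i^Tv_j$.
\end{proof}

\subsection{The path with four vertices and the star with four leaves}

The two matrices $A$ used below are copositive but are not sums of a PSD matrix
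and a nonnegative matrix. Matrices with this property and with the same zero
patterns were found by Shaked-Monderer \cite{SM} and by Drury \cite{Dr},
respectively. We need the stronger property that \eqref{eq:sos} fails for all
$d$.

\begin{lemma}\label{lem:path}
The quadratic
\[
f(x):=(1+x_1-x_2)^2+(1+x_4-x_3)^2+2x_2x_3-1
\]
is supported on the path with edges $12,23,34$ and is nonnegative on
$\Rbb^4_+$. Its matrix $A$ does not satisfy \eqref{eq:sos} for any $d$.
\end{lemma}

\begin{proof}
Let $x\ge0$, $p:=x_1-x_2$ and $r:=x_4-x_3$. If $p,r\ge0$, then $f(x)\ge1$.
Otherwise either $pr\le0$, or $-x_2\le p<0$ and $-x_3\le r<0$. In both cases
$pr\le x_2x_3$, and so $f(x)=(1+p+r)^2+2(x_2x_3-pr)\ge0$.

The principal submatrices of $A$ on the indices $(0,1,2)$ and $(0,4,3)$ both
equal $ww^T$ with $w=(1,1,-1)^T$. The null vectors $a=(1,1,2)^T$ and
$b=(0,1,1)^T$ show that both index sets are rigid. Suppose that \eqref{eq:sos}
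holds. By Lemma \ref{lem:rigid}, $v_0,v_1,v_4$ are unit vectors with
$v_0^Tv_1=v_0^Tv_4=1$, so they are equal. The same lemma then gives
$1=v_1^Tv_4\le A_{14}=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:star}
Let $f(x):=\binom1x^TA\binom1x$, where
\[
A:=\begin{pmatrix}
10&-1&-7&5&5&-8\\
-1&5&0&0&0&5\\
-7&0&5&0&0&5\\
5&0&0&5&0&-7\\
5&0&0&0&5&-1\\
-8&5&5&-7&-1&10
\end{pmatrix}
\]
is indexed by $0,\ldots,5$. Then $f$ is supported on the star with center $5$
and leaves $1,2,3,4$, and is nonnegative on $\Rbb^5_+$. The matrix $A$ does not
satisfy \eqref{eq:sos} for any $d$.
\end{lemma}

\begin{proof}
Define $w_0,\ldots,w_5\in\Rbb^2$ by
\[
(w_0,\ldots,w_5):=\begin{pmatrix}3&-1&-2&2&1&-3\\1&2&-1&-1&2&1\end{pmatrix}.
\]
Then $A_{ij}=w_i^Tw_j$ except for the pairs $13$, $24$, $23$ and $14$, and
\[
f(x)=\Big\|w_0+\sum_{i=1}^5x_iw_i\Big\|^2+8x_1x_3+8x_2x_4+6x_2x_3-6x_1x_4.
\]
Thus $f(x)\ge0$ when $x\ge0$ and $x_1x_4=0$. The terms of $f$ that contain $x_1$
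are $5x_1^2+2x_1(5x_5-1)$, and those that contain $x_4$ are
$5x_4^2+2x_4(5-x_5)$. For $x\ge0$ we can therefore set $x_1=0$ if $x_5\ge1$, or
$x_4=0$ if $x_5\le1$, without increasing $f$. So $f\ge0$ on $\Rbb^5_+$.

The principal submatrices of $A$ on $(0,5,1,2)$ and $(5,0,4,3)$ are equal, and
each is the Gram matrix of the corresponding vectors $w_i$. The null vectors
$a=(10,1,1,13)^T$ and $b=(0,1,-1,-1)^T$ show that both index sets are rigid.
Suppose that \eqref{eq:sos} holds. By Lemma \ref{lem:rigid}, on each of these
sets the vectors $v_i$ have the same Gram matrix as the vectors $w_i$, and hence
satisfy the same linear relations. So the linear map $U$ on $\Rbb^2$ defined by
$Uw_0=v_0$ and $Uw_5=v_5$ preserves inner products, and it satisfies $Uw_1=v_1$
and $Uw_4=v_4$. Lemma \ref{lem:rigid} now gives
$3=w_1^Tw_4=v_1^Tv_4\le A_{14}=0$, a contradiction.
\end{proof}

\subsection{The classification}

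\begin{theorem}\label{thm:main}
For any graph $G$ on $n$ vertices the following are equivalent:
\begin{itemize}
\item[(a)] $\Hcal(G)$ is representable;
\item[(b)] $\Hcal'(G)$ is representable;
\item[(c)] $\QPB(G)$ is representable;
\item[(d)] each component of $G$ has at most three vertices or is a claw.
\end{itemize}
When they hold, Theorems \ref{thm:n=3} and \ref{thm:claw}, applied to the
components, represent $\Hcal(G)$ with $O(n)$ variables and constraints and with
PSD conditions of order at most five. In particular, each of $\Hcal$, $\Hcal'$
and $\QPB$ is representable if and only if $n\le3$.
\end{theorem}

\begin{proof}
The set $\Hcal'(G)$ is a projection of $\Hcal(G)$, and $\QPB(G)$ is the section
of $\Hcal'(G)$ on which $y=e$. So (a) $\Rightarrow$ (b) $\Rightarrow$ (c). The
set $\Hcal(G)$ is the Cartesian product of the corresponding sets for the
components of $G$. Theorems \ref{thm:n=3} and \ref{thm:claw} therefore give
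(d) $\Rightarrow$ (a), together with the statement about size.

Assume (c). For every subgraph $F$ of $G$, induced or not, $\QPB(F)$ is a
projection of $\QPB(G)$ and so is representable. Lemma \ref{lem:sos} with
$K=\QPB(F)$, combined with Lemmas \ref{lem:path} and \ref{lem:star}, shows that
$F$ is neither a path with four vertices nor a star with four leaves. Consider a
component of $G$ with at least four vertices, and take a spanning tree of it.
The tree contains no path with four vertices, so it is a star, and it must have
exactly three leaves. An edge between two leaves would create a path with four
vertices. So the component is a claw, and (d) holds.
\end{proof}

\section{Related convex hulls}\label{sec:related}

We end with three consequences. The first two use the fact that the convex hull
of finitely many bounded representable sets is representable \cite{HN}.

Many models restrict the switching variables to a nonempty set
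${\cal Y}\subseteq\{0,1\}^n$. Define $\Hcal(G,{\cal Y})$ in the same way as
$\Hcal(G)$, with the added requirement $y\in{\cal Y}$.

\begin{corollary}
$\Hcal(G,{\cal Y})$ is representable if and only if $G[S]$ is admissible
whenever $e_S\in{\cal Y}$.
\end{corollary}

\begin{proof}
For $e_S\in{\cal Y}$, the section of $\Hcal(G,{\cal Y})$ on which
$\diag(Y)=e_S$ is an affine copy of $\QPB(G[S])$. The set $\Hcal(G,{\cal Y})$ is
the convex hull of these sections, so the result follows from Theorem
\ref{thm:main}.
\end{proof}

For example, let $G$ be complete with $n\ge4$. Under the constraint $e^Ty\le3$,
restricting \eqref{eq:disj} to $|S|\le3$ gives a representation of size
$O(n^3)$. Under the constraint $e^Ty\le4$ there is no representation of any
size.

The papers \cite{DK,Kh} use the signs of the diagonal of $Q$. Given disjoint
sets $V^+,V^-\subseteq V$, they define $\QP(G)$ as the convex hull of the points
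with $x\in[0,1]^n$ and
\[
X_{ij}=x_ix_j\ \ (ij\in E),\qquad X_{ii}\ge x_i^2\ \ (i\in V^+),\qquad
X_{ii}\le x_i^2\ \ (i\in V^-),
\]
all other entries of $X$ being omitted. Khajavirad \cite{Kh} proved that
$\QP(G)$ is representable when every component of $G[V^+]$ has at most three
vertices. We can now give the exact condition. The disjunction in the proof is
the one used in \cite{Kh}.

\begin{corollary}
$\QP(G)$ is representable if and only if $G[V^+]$ is admissible.
\end{corollary}

\begin{proof}
If $G[V^+]$ is not admissible, then it contains the graph $F$ of Lemma
\ref{lem:path} or of Lemma \ref{lem:star}. The projection $K$ of $\QP(G)$ onto
the variables of $F$ is obtained from $\QPB(F)$ by allowing the diagonal entries
to increase. In both lemmas every $x_i^2$ has a positive coefficient in $f$, so
every $f_\tau$ is valid for $K$. By Lemma \ref{lem:sos}, $K$ is not
representable, and hence neither is $\QP(G)$.

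Conversely, suppose that $G[V^+]$ is admissible. Round each $x_i$ with
$i\notin V^+$ independently to a binary value with mean $x_i$. This preserves
the means of all cross-terms and does not decrease the mean of $x_i^2$. Hence
$\QP(G)=\conv(\bigcup_\zeta B_\zeta)+D$, where $D$ is the polyhedral cone of
directions that raise $X_{ii}$ on $V^+$ and lower $X_{ii}$ on $V^-$. Here
$\zeta$ ranges over the binary vectors on $V\setminus V^+$, and $B_\zeta$ is the
convex hull of the points with $x=\zeta$ on $V\setminus V^+$ and with all
retained entries of $X$ equal to those of $xx^T$. Each $B_\zeta$ is an affine
image of $\QPB(G[V^+])$, so it is bounded and representable.
\end{proof}

Finally we return to submodular objectives, for which \eqref{eq:sdp} can have a
gap when $n=4$ \cite{BNW}. Zhang and Wang \cite{ZW} showed that finitely many
valid linear inequalities cannot remove this gap. The same is true of
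semidefinite constraints, even with auxiliary variables.

\begin{corollary}
Let $n=4$ and let $K\supseteq\QPB$ be representable. Then there is a submodular
quadratic $q$ with tridiagonal $Q$ whose linearization takes a value on $K$ that
is smaller than $\min_{[0,1]^4}q$.
\end{corollary}

\begin{proof}
Let $K'\supseteq\QPB$ be the image of $K$ under the affine map induced by the
substitution $(x_3,x_4)\mapsto(1-x_3,1-x_4)$, and take $f$ from Lemma
\ref{lem:path}. By Lemma \ref{lem:sos}, some $f_\tau$ is not valid for $K'$.
Then $q(x):=f_\tau(x_1,x_2,1-x_3,1-x_4)$ is submodular, tridiagonal and
nonnegative on $[0,1]^4$, but it is not valid for $K$.
\end{proof}

\end{document}
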